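\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{\Large\bf Sharp Rates of Convergence to Rarefaction Waves for the 1D Compressible Navier--Stokes Equations with Density-dependent Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} We determine how fast solutions of the isentropic Navier--Stokes equations with pressure $\rho^\gamma$ and viscosity $\rho^\alpha$ approach a non-vacuum rarefaction wave. First, a global weak solution with time-independent energy and entropy bounds is constructed for all $\gamma>1$ and $\alpha\ge0$. Initial vacuum is allowed when $\alpha>1/2$. Next, every such solution is shown to converge uniformly to the wave at the rate $t^{-1/3}$, and the exponent $1/3$ is shown to be optimal. Finally, for integrable perturbations the rate improves to $(\ln t/t)^{1/2}$. For a single rarefaction wave, every solution with such data obeys a lower bound of the same order. Neither the wave nor the perturbation is assumed small.

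{\bf AMS SC2020:} 35Q30, 35B40, 35L65, 76N10

\section{Introduction}

The subject of this paper is the system
\begin{equation}\label{ns}
\begin{cases}
\rho_t+(\rho u)_x=0,& x\in\R,\ t>0,\\
(\rho u)_t+(\rho u^2+p(\rho))_x=(\mu(\rho)u_x)_x,
\end{cases}
\end{equation}
for a gas of density $\rho\ge0$ and velocity $u$, with
\begin{equation}\label{law}
p(\rho)=\rho^\gamma,\qquad \mu(\rho)=\rho^\alpha,\qquad \gamma>1,\quad\alpha\ge0 .
\end{equation}
We write $m=\rho u$ and prescribe
\begin{equation}\label{data}
(\rho,m)(x,0)=(\rho_0,m_0)(x),
\end{equation}
with far fields $(\rho_\pm,\rho_\pm u_\pm)$ at $x=\pm\infty$, where $\rho_\pm>0$.

Dropping the viscosity gives the Euler system
\begin{equation}\label{euler}
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+p(\rho))_x=0 .
\end{equation}
Its characteristic speeds are $\lambda_{1,2}=u\mp\sqrt{p'(\rho)}$. Its Riemann invariants are $u\pm\kappa\rho^\vartheta$, where $\vartheta=(\gamma-1)/2$ and $\kappa=\sqrt\gamma/\vartheta$. We assume that some state $(\rho_m,u_m)$ with $0<\rho_m\le\min\{\rho_-,\rho_+\}$ satisfies
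\begin{equation}\label{RR}
u_m+\kappa\rho_m^\vartheta=u_-+\kappa\rho_-^\vartheta,\qquad
u_m-\kappa\rho_m^\vartheta=u_+-\kappa\rho_+^\vartheta .
\end{equation}
The Riemann solution $(\rho^r,u^r)(x/t)$ of \eqref{euler} then consists of a 1-rarefaction wave, present if $\rho_m<\rho_-$, and a 2-rarefaction wave, present if $\rho_m<\rho_+$.

For constant viscosity, the stability of these waves goes back to Matsumura and Nishihara \cite{MN1,MN2} and to Liu and Xin \cite{LX}. For degenerate viscosity, the theory rests on the entropy estimate of Kanel' \cite{K} and Bresch and Desjardins \cite{BD}. Mellet and Vasseur \cite{MV} obtained global strong solutions for $\alpha<1/2$. For $\alpha>1/2$, weak solutions and the vanishing of vacuum were studied by Li, Li and Xin \cite{LLX} on bounded intervals, and by Jiu and Xin \cite{JX} for equal far fields.

Our starting point is the work of Jiu, Wang and Xin \cite{JWX}. They considered a 2-rarefaction wave of any strength, and large data which may contain vacuum. Assuming
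\[
\tfrac12<\alpha\le\tfrac{\gamma+1}{2}
\]
and a cubic moment condition on the initial velocity, they constructed a weak solution whose density converges uniformly to the wave. No rate was given. In \cite{JWX2} they treated waves connected to vacuum, a case not considered here.

Much less is known about rates. For weak waves and small localized perturbations of systems with artificial viscosity, pointwise estimates were proved by Szepessy and Zumbrun \cite{SZ}; see also Liu and Yu \cite{LY}. It was found in \cite{SZ} that a rarefaction wave emits transversal diffusion waves of logarithmic mass, with amplitude $O((\ln t/t)^{1/2})$ in genuinely nonlinear fields. For the Navier--Stokes system, He, Huang, Liu and Xu \cite{HHLX} recently obtained the rates $t^{-1/8}$ in $L^4$ and $t^{-1/6}$ in $L^\infty$, for weak waves and small $H^2$ perturbations. In \cite{HHLX2} they proved the rates $t^{-\frac14(1-2/p)}$ in $L^p$, for integers $p\ge3$, for systems with artificial viscosity. An extension of such rates to large data is announced in \cite{ZZ}.

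The present paper proves the following, for waves and perturbations of arbitrary size.
\begin{itemize}
\item Existence and uniform convergence hold with no upper bound on $\alpha$, with no cubic moment, and for two waves as well as one.
\item In this class the rate in $L^\infty$ is $t^{-1/3}$, and no larger exponent is possible.
\item If the perturbation has bounded primitives, the rate is $(\ln t/t)^{1/2}$. For a single wave this is the exact order of the error of every solution.
\end{itemize}

The main step is a one-sided estimate of Oleinik type \cite{O} for the derivatives of the Riemann invariants, weighted as in Lax \cite{L}. It holds up to an $L^2$ error of critical size, which can be absorbed because the dissipation remaining after time $T$ tends to zero. The estimate is proved in variables for which the viscosity matrix is scalar to leading order. They are built from the effective viscous flux \cite{H} and a velocity correction like that of \cite{BDZ}. Since the density gains no spatial regularity, all higher order estimates use time derivatives in mass coordinates. The logarithmic rate comes from a maximum principle for a primitive of the perturbation, corrected by a primitive of the relative entropy.

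In the existence proof, the energy and entropy identities are those of \cite{JWX}. We close them by separating good and bad times; a splitting of this kind is used for shock waves in \cite{ZZ}. The cubic moment is avoided by truncating an entropy of Lions, Perthame and Tadmor \cite{LPT}, which Chen and Perepelitsa \cite{CP} applied to the Navier--Stokes equations.

\vskip2mm
\noindent\emph{Notations.} We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(\R)$ and $L^\infty(\R)$, and $\int$ for the integral over $\R$. The letter $C$ denotes positive constants which do not depend on $\ve$, $t$ or $T$. In Sections 4--6 they may depend on the solution. Further dependence is shown in parentheses.

\section{Preliminaries and Main Results}

\subsection{Rarefaction waves}

The centered wave need not be smoothed. Put $\tau=1+t$, $\rho_M=\max\{\rho_-,\rho_+\}$ and
\[
(\bar\rho,\bar u)(x,t)=(\rho^r,u^r)(x/\tau),\qquad \bar m=\bar\rho\bar u .
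\]
A subscript $0$ denotes the value at $t=0$. The profile $(\rho^r,u^r)$ is continuous, piecewise smooth, and constant outside a bounded interval. In each fan $u^r$ increases and one Riemann invariant is constant. This gives the following lemma.

\begin{Lemma}\label{wave}
The pair $(\bar\rho,\bar u)$ is a Lipschitz solution of \eqref{euler}, and

{\rm i)} $\rho_m\le\bar\rho\le\rho_M$ and $|\bar\rho_x|\le C\bar u_x\le C\tau^{-1}{\bf 1}_{\{|x|\le C\tau\}}$;

{\rm ii)} for each smooth $F$, the total variations in $x$ of $F(\bar\rho)\bar\rho_x$ and $F(\bar\rho)\bar u_x$ are at most $C\|F\|_{C^1[\rho_m,\rho_M]}\tau^{-1}$.
\end{Lemma}

\subsection{Main Results}

Set
\[
\Pi(\rho|\bar\rho)=\frac{\rho^\gamma-\bar\rho^\gamma-\gamma\bar\rho^{\gamma-1}(\rho-\bar\rho)}{\gamma-1},\qquad b=\frac{\alpha+\gamma-1}2 .
\]
Let $\alpha_*=\alpha-\frac12$ if $\alpha>\frac12$, and $\alpha_*=1$ otherwise. Our hypotheses on the data are
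\begin{equation}\label{hyp}
\begin{cases}
\rho_0\ge0,\quad m_0=\rho_0u_0,\quad \inf\rho_0>0\ \text{ if }\alpha\le\frac12,\\
(\rho_0^{\alpha_*})_x\in L^2(\R),\qquad \Pi(\rho_0|\bar\rho_0)+\rho_0(u_0-\bar u_0)^2\in L^1(\R).
\end{cases}
\end{equation}
They imply that $\rho_0$ is continuous and tends to $\rho_\pm$ at $\pm\infty$.

\begin{Definition}
A pair $(\rho,u)$ is a weak solution of \eqref{ns}--\eqref{data} if

(1) $\rho\ge0$ is bounded and continuous on $\R\times[0,\infty)$, and positive if $\alpha\le\frac12$;

(2) $u,u_x\in L^2_{loc}(\{\rho>0\})$, and $\sqrt\rho u$ and $\rho^{\alpha/2}u_x$, extended by zero to $\{\rho=0\}$, belong to $L^2_{loc}(\R\times[0,\infty))$;

(3) \eqref{ns} and \eqref{data} hold when tested with functions in $C_0^\infty(\R\times[0,\infty))$.
\end{Definition}

For $\alpha>\frac12$, cutting off the set $\{\rho<\delta\}$ and letting $\delta\to0$ shows that
\[
\rho^\alpha u_x=(\rho^{\alpha-\frac12}\sqrt\rho u)_x-\tfrac{2\alpha}{2\alpha-1}(\rho^{\alpha-\frac12})_x\sqrt\rho u .
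\]
Thus the viscous term has the meaning given to it in \cite{JWX}.

\begin{Theorem}[Existence]\label{T1}
Let $\gamma>1$ and $\alpha\ge0$, and assume \eqref{RR} and \eqref{hyp}. Then \eqref{ns}--\eqref{data} has a weak solution such that
\begin{equation}\label{est}
\begin{split}
&\operatorname*{ess\,sup}_{t\ge0}\int\Big\{\rho(u-\bar u)^2+\Pi(\rho|\bar\rho)+[(\rho^{\alpha_*})_x]^2\Big\}dx\\
&\qquad+\int_0^\infty\!\!\int\Big\{\rho^\alpha[(u-\bar u)_x]^2+[(\rho^b-\bar\rho^b)_x]^2\Big\}dx\,dt<\infty .
\end{split}
\end{equation}
\end{Theorem}

In the next three theorems the hypotheses of Theorem \ref{T1} are in force, $(\rho,u)$ is \emph{any} weak solution satisfying \eqref{est}, and
\[
\dist(t)=\sup_{x\in\R}\big|(\rho,u)(x,t)-(\rho^r,u^r)(x/t)\big| .
\]

\begin{Theorem}[Rate for finite energy]\label{T2}
There is $T_0>0$ such that $\rho\ge\rho_m/2$ for $t\ge T_0$, and $\rho_x,\rho_t,u_x,u_t,u_{xx}\in L^\infty(T_0,\infty;L^2(\R))$. Moreover,
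\[
\dist(t)\le Ct^{-1/3},\qquad t\ge T_0 .
\]
\end{Theorem}

\begin{Theorem}[Optimality]\label{T3}
Suppose that, for some $\delta>0$ and all large $x$,
\[
\rho_0(x)=\rho_+,\qquad u_0(x)=u_++\frac{\delta}{\sqrt x\,\ln x}.
\]
Then $\limsup_{t\to\infty}t^\beta\dist(t)=\infty$ for every $\beta>\frac13$.
\end{Theorem}

\begin{Theorem}[Localized perturbations]\label{T4}
Suppose that
\begin{equation}\label{loc}
\sup_{x\in\R}\Big|\int_0^x(\rho_0-\bar\rho_0,\,m_0-\bar m_0)\,dx'\Big|<\infty ,
\end{equation}
which holds in particular for integrable perturbations. Then, for all large $t$,
\begin{equation}\label{upper}
\dist(t)\le C\Big(\frac{\ln t}{t}\Big)^{1/2}.
\end{equation}
If exactly one of the two rarefaction waves is present, then for all large $t$ we also have
\begin{equation}\label{lower}
\dist(t)\ge C^{-1}\Big(\frac{\ln t}{t}\Big)^{1/2}.
\end{equation}
\end{Theorem}

\begin{Remark}
The data in Theorem \ref{T3} are compatible with \eqref{hyp}, and the perturbation can be arbitrarily small in any $H^k$. By interpolation with \eqref{est}, Theorem \ref{T2} gives the rate $t^{-\frac13(1-2/p)}$ in $L^p$ for $2<p\le\infty$. So the exponents $\frac18$ and $\frac16$ of \cite{HHLX} become $\frac16$ and $\frac13$. The decay is faster than that of the heat equation with $L^2$ data, because it is driven by genuine nonlinearity.
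\end{Remark}

\begin{Remark}
The wave considered in \cite{JWX} is the case $\rho_m=\rho_-<\rho_+$, to which \eqref{lower} applies. We do not claim \eqref{lower} when both waves are present.
\end{Remark}

\section{Existence of a weak solution}

Let $0<\ve<\min\{1,\rho_m\}$. In this section we replace the viscosity in \eqref{ns} by
\[
\mu=\mu_\ve(\rho)=(\rho+\ve)^\alpha .
\]
Choose $f_\ve\in C_0^\infty(\R)$ bounded in $L^2$ and converging there to $\sqrt{\rho_0}(u_0-\bar u_0)$. Take the data
\[
\rho_{0\ve}=\max\{\rho_0,\ve\},\qquad u_{0\ve}=\bar u_0+f_\ve/\sqrt{\rho_{0\ve}} .
\]
They differ from $(\bar\rho_0,\bar u_0)$ by $H^1$ functions. The classical local theory (see \cite{MV}) gives a solution with density bounded away from zero, with $(\rho-\bar\rho,u-\bar u)\in L^\infty_tH^1$ and $u_t,u_{xx}\in L^2_tL^2$. Its lifespan is bounded below in terms of $\ve$, the $H^1$ norm of the initial perturbation and the infimum of the initial density. We omit the index $\ve$, and write $\psi=u-\bar u$ and $\Pi=\Pi(\rho|\bar\rho)$.

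\begin{Lemma}\label{L31}
The approximate solution is global, and
\begin{gather}
\sup_{t\ge0}\int\big\{\rho\psi^2+\Pi+\mu^2\rho^{-3}\rho_x^2\big\}
+\int_0^\infty\!\!\int\big\{\mu\psi_x^2+[(\rho^b-\bar\rho^b)_x]^2\big\}\le C,\label{unif}\\
\int_0^t\!\!\int\mu\,(u_x^2+\rho^{\gamma-3}\rho_x^2)\le C\tau^{1/4},\qquad C(\ve)^{-1}\le\rho\le C .\label{unif2}
\end{gather}
For $\alpha\le\frac12$ the lower bound on $\rho$ is independent of $\ve$.
\end{Lemma}

\begin{proof}
\emph{Step 1. Energy and entropy equalities.}
Let $h(\rho)=\frac\gamma{\gamma-1}\rho^{\gamma-1}$, $\bar h=h(\bar\rho)$, $N(\rho)=\int_{\rho_m}^\rho\mu(s)s^{-1}ds$ and $\zeta=N(\rho)_x/\rho$. With $D_t=\partial_t+u\partial_x$, the equations give
\begin{gather*}
\rho D_t\psi+\rho\psi\bar u_x+\rho(h-\bar h)_x=(\mu u_x)_x=-\rho D_t\zeta,\\
\Pi_t+(\bar u\Pi)_x=-(h-\bar h)(\rho\psi)_x-(\gamma-1)\bar u_x\Pi .
\end{gather*}
Set
\[
E_1=\int\tfrac12\rho\psi^2+\Pi,\qquad E_2=\int\tfrac12\rho(\psi+\zeta)^2+\Pi,\qquad E=E_1+E_2,
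\]
and $G=\int\bar u_x(\rho\psi^2+(\gamma-1)\Pi)\ge0$. Then
\begin{align}
E_1'+G+\int\mu u_x\psi_x&=0,\label{e1}\\
E_2'+G+\int N(\rho)_x(h-\bar h)_x+\int N(\rho)_x\psi\bar u_x&=0 .\label{e2}
\end{align}
Since $u\in L^2_tW^{1,\infty}$, the computation is justified by mollification. Also $E(0)\le C$, because $\mu(\rho_{0\ve})\le2^\alpha\rho_{0\ve}^\alpha$.

\emph{Step 2. A slowly growing bound.}
For $s\notin[\rho_m/2,2\rho_M]$ we have $\Pi(s|\bar\rho)\ge C^{-1}(1+s^\gamma)$. Let $K(s)$ vanish on this interval, with $K'(s)=(1+s^\gamma)^{1/2}\mu(s)s^{-3/2}$ outside it. As in \cite{K},
\begin{equation}\label{kanel}
\|K(\rho)\|_\infty\le C\int\sqrt\Pi\,\sqrt\rho\,|\zeta|\le CE .
\end{equation}
The ratio $N'/K'=(s/(1+s^\gamma))^{1/2}$ tends to zero as $s\to0$ and as $s\to\infty$. Also $0\le\mu'\le\alpha N'$. Hence, for every $\delta>0$,
\[
M:=\|\mu(\rho)\|_\infty+\|N(\rho)\|_\infty\le\delta E+C(\delta).
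\]
Let $D_1=\int\mu u_x^2$ and $D_2=\gamma\int\mu\rho^{\gamma-3}\rho_x^2$. By Lemma \ref{wave}, $\int\mu\bar u_x^2$ and $|\int N(\rho)_x\bar h_x|$ are at most $CM/\tau$. Therefore
\[
E_1'+\tfrac12D_1\le CM/\tau,\qquad E_2'+D_2\le C\big(M+E_1+\sqrt{E_1E_2}\big)/\tau .
\]
For $0<\lambda<1$ put $E_\lambda=E_1+\lambda^2E_2$ and take $\delta=\lambda^3$. We obtain
\[
E_\lambda'+\tfrac12D_1+\lambda^2D_2\le\big(C\lambda E_\lambda+C(\lambda)\big)/\tau .
\]
Fix $\lambda$ with $C\lambda\le\frac14$. Gronwall's inequality gives
\begin{equation}\label{crude}
E(t)+\int_0^t(D_1+D_2)\le C\tau^{1/4}.
\end{equation}
Let $D=\int\{\mu\psi_x^2+[(\rho^b-\bar\rho^b)_x]^2\}$. Since $D\le C(D_1+D_2+M/\tau)$, it follows that
\begin{equation}\label{bad}
E'+C^{-1}D\le C\tau^{-3/4}.
\end{equation}

\emph{Step 3. The uniform bound.}
Let $B$ be the set of times at which $\rho$ takes a value outside $[\rho_m/4,4\rho_M]$. At such a time $\rho$ crosses $[\rho_m/4,\rho_m/2]$ or $[2\rho_M,4\rho_M]$. Integrating $|\rho_x|$ over the crossing gives $1\le CE_1D_2$. By \eqref{crude}, $|B\cap[0,t]|\le C\tau^{1/2}$. Summing over dyadic intervals,
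\begin{equation}\label{B}
\int_B\tau^{-3/4}dt\le C .
\end{equation}

Now let $t\notin B$ and $\phi=(\rho-\bar\rho,\psi)$. Then $\|\phi\|^2\le CE$, and
\[
(F(\rho)-F(\bar\rho))_x=F'(\rho)(\rho-\bar\rho)_x+O(|\phi|/\tau)
\]
for $F=N$, $F=h$ and $F(\rho)=\rho^b$. The terms of first order in $\phi$ in \eqref{e1} and \eqref{e2} are
\[
\int\mu(\bar\rho)\bar u_x\psi_x,\qquad\int N(\bar\rho)_x(h-\bar h)_x,\qquad\int N(\bar\rho)_x\bar u_x\psi .
\]
By Lemma \ref{wave} each is $O(\|\phi\|_\infty/\tau)$. The other terms are coercive in $\phi_x$ or bounded by $C\tau^{-1}\|\phi\|\|\phi_x\|+C\tau^{-2}\|\phi\|^2$. Thus
\[
E'+C^{-1}\|\phi_x\|^2\le C\tau^{-2}\|\phi\|^2+C\tau^{-1}\|\phi\|^{1/2}\|\phi_x\|^{1/2}.
\]
Young's inequality and \eqref{crude} yield
\[
E'+C^{-1}D\le C\tau^{-4/3}(1+E)\le C\tau^{-13/12},\qquad t\notin B .
\]
Together with \eqref{bad} and \eqref{B}, this proves \eqref{unif}.

The bounds on $\rho$ now follow from \eqref{kanel}. Indeed $\mu(s)\ge\max\{s,\ve\}^\alpha$, and $\int_0^1s^{\alpha-3/2}ds=\infty$ for $\alpha\le\frac12$. Finally, multiply the equation for $u$ by $u_{xx}$ and use $\|u_x\|_\infty^2\le\|u_x\|\|u_{xx}\|$. This gives $\frac d{dt}\|u_x\|^2\le C(\ve)(1+\|u_x\|^2)$, so the solution is global.
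\end{proof}

The next lemma prevents the kinetic energy from concentrating near vacuum.

\begin{Lemma}\label{L32}
If $\alpha>0$, then for every compact $\Omega\subset\R\times[0,\infty)$,
\[
\lim_{k\to\infty}\limsup_{\ve\to0}\iint_{\Omega\cap\{|u|>k\}}\rho u^2\,dx\,dt=0 .
\]
\end{Lemma}

\begin{proof}
Let $G_k(0)=0$ and $G_k'(z)=\min\{|z|,k\}$. Denote by $\langle\cdot\rangle$ the average over $s\in(-1,1)$ with weight $(1-s^2)^{(3-\gamma)/(2\gamma-2)}$. By \cite{LPT},
\[
\eta=\rho\big\langle G_k(u+\kappa\rho^\vartheta s)\big\rangle,\qquad
q=\rho\big\langle(u+\vartheta\kappa\rho^\vartheta s)\,G_k(u+\kappa\rho^\vartheta s)\big\rangle
\]
is an entropy pair for \eqref{euler}. Subtract from $\eta$ its affine Taylor polynomial in $(\rho,m)$ at the right far field. Adjust $q$ accordingly, so that it vanishes at that state. The new pair satisfies
\begin{equation}\label{lpt}
\tilde\eta_t+\tilde q_x=\tilde\eta_m(\mu u_x)_x .
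\end{equation}
We have $\rho\le C$, $|G_k''|\le1$, $zG_k(z)\ge\frac12z^2\min\{|z|,k\}$ and $\eta_m=\langle G_k'(u+\kappa\rho^\vartheta s)\rangle$. So, uniformly in $k$,
\begin{gather*}
|\tilde\eta|\le C\big(\rho(u-u_+)^2+(\rho-\rho_+)^2\big),\qquad
\tilde q\ge\tfrac12\rho u^2\min\{|u|,k\}-C(1+\rho u^2),\\
|\tilde\eta_m|\le\min\{|u|,k\}+C,\qquad |(\tilde\eta_m)_x|\le|u_x|+\kappa|(\rho^\vartheta)_x| .
\end{gather*}
Let $\Omega\subset[-R,R]\times[0,R]$. Take a nondecreasing $\chi(x)$ which vanishes near $-\infty$, with $\chi'\in C_0^\infty$ and $\chi'=1$ on $[-R,R]$. Multiply \eqref{lpt} by $\chi$ and integrate over $\R\times(0,R)$. By Lemma \ref{L31},
\[
\iint_\Omega\rho u^2\min\{|u|,k\}\le C(R)\Big\{1+\Big(\int_0^R\!\!\int\chi'\mu\min\{|u|,k\}^2\Big)^{1/2}\Big\}.
\]
Splitting the last integral at $\rho=\delta$ bounds the right side by $C(R)\{1+k(\delta+\ve)^{\alpha/2}+\delta^{-1/2}\}$. Divide by $k$, and let $\ve\to0$, $k\to\infty$ and $\delta\to0$ in this order.
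\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We restore the index $\ve$. By Lemma \ref{L31}, $\rho_\ve$ is bounded and $(\rho_\ve^{\alpha_*})_x$ is bounded in $L^\infty_tL^2$. So the densities are equicontinuous in $x$. The mass equation and the $L^2$ bound on $m_\ve-\bar m$ then give equicontinuity in $t$. Along a subsequence, $\rho_\ve\to\rho$ locally uniformly.

On each compact rectangle in $\{\rho>0\}$, both $u_\ve$ and $m_\ve$ are bounded in $L^2_tH^1$, and $\partial_tm_\ve$ is bounded in $L^2_tH^{-2}$. By the Aubin--Lions lemma and a diagonal argument, $u_\ve\to u$ strongly and $u_{\ve x}\rightharpoonup u_x$ weakly in $L^2_{loc}(\{\rho>0\})$. This suffices if $\alpha\le\frac12$.

If $\alpha>\frac12$, let $\Omega$ be compact and $\Omega_\delta=\Omega\cap\{\rho<\delta\}$. For small $\ve$,
\[
\iint_{\Omega_\delta}|\mu_\ve u_{\ve x}|\le C(\Omega)\delta^{\alpha/2},\qquad
\iint_{\Omega_\delta}\rho_\ve u_\ve^2\le2\delta k^2|\Omega|+\iint_{\Omega\cap\{|u_\ve|>k\}}\rho_\ve u_\ve^2 .
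\]
By Lemma \ref{L32}, $\sqrt{\rho_\ve}u_\ve\to\sqrt\rho u$ in $L^2_{loc}$. Also $\mu_\ve u_{\ve x}\to\rho^\alpha u_x$ weakly in $L^1_{loc}$. Hence $(\rho,u)$ is a weak solution, and \eqref{est} follows from \eqref{unif} by lower semicontinuity.
\end{proof}

\section{Vanishing of vacuum states and regularity}

From now on $(\rho,u)$ is any weak solution satisfying \eqref{est}. As in the last proof, $\rho$ is uniformly continuous on $\R\times[0,\infty)$. Thus $\|\rho^b-\bar\rho^b\|_\infty^4$ is uniformly continuous in $t$. It is also integrable, being at most $C\|(\rho^b-\bar\rho^b)_x\|^2$. So it tends to zero, and there is $T_0$ such that
\[
\rho\ge\rho_m/2\qquad\text{for }t\ge T_0 .
\]

Define $Y$ by $Y_x=\rho$, $Y_t=-m$ and $Y(0,0)=0$. For $t\ge T_0$ we use the mass coordinate $y=Y(x,t)$. Test functions of $(Y,t)$ belong to $H^1$ in $(x,t)$, so they are admissible in \eqref{ns}. It follows that $U=(v,u)$, with $v=1/\rho$, solves
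\begin{equation}\label{lag}
v_t=u_y,\qquad u_t+\sigma_y=0,\qquad\sigma=P(v)-\nu(v)v_t,
\end{equation}
where $P(v)=v^{-\gamma}$ and $\nu(v)=v^{-\alpha-1}$. We put
\[
c(v)=\sqrt{-P'(v)},\qquad\theta(v)=\nu(v)/c(v)^2 .
\]

The function $\mathcal Y(\xi)=\rho^r(\xi)(\xi-u^r(\xi))$ satisfies $\mathcal Y'=\rho^r$. The Riemann profile in mass coordinates is $\cU=(1/\rho^r,u^r)\circ\mathcal Y^{-1}$. Let $\phi=U-\cU(y/\tau)$.

\begin{Lemma}\label{L41}
For $t\ge T_0$ we have $C^{-1}\le v\le C$, and
\begin{gather}
\|\phi\|+\|v_y\|\le C,\qquad\int_{T_0}^\infty\|\phi_y\|^2dt<\infty,\label{lagest}\\
C^{-1}\|\phi\|_\infty-C\tau^{-1/2}\le\dist(t)\le C\|\phi\|_\infty+C\tau^{-1/2}.\label{equiv}
\end{gather}
\end{Lemma}

\begin{proof}
Let $\bar Y=\tau\mathcal Y(x/\tau)$. Then $\bar Y_x=\bar\rho$, $\bar Y_t=-\bar m$ and $(1/\bar\rho,\bar u)=\cU(\bar Y/\tau)$. Both first derivatives of $Y-\bar Y$ are bounded in $L^2(\R)$. So the mean of $Y-\bar Y$ over $0<x<\tau$ changes by $O(\sqrt\tau)$ between the times $0$ and $t$, and
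\begin{equation}\label{holder}
|Y-\bar Y|\le C(\tau+|x|)^{1/2}.
\end{equation}
Consequently $\Delta=\cU(Y/\tau)-\cU(\bar Y/\tau)$ is $O(\tau^{-1/2})$ and vanishes for $|x|\ge C\tau$. This gives \eqref{equiv} and $\|\Delta\|\le C$.

Next, $\Delta_x=\tau^{-1}[\rho\,\cU'(Y/\tau)-\bar\rho\,\cU'(\bar Y/\tau)]$. This is $O(\tau^{-1})$ within distance $C\sqrt\tau$ of the edges of the fans, and $O(\tau^{-1}|\rho-\bar\rho|+\tau^{-3/2})$ elsewhere. Hence $\|\Delta_x\|^2\le C\tau^{-3/2}$, and \eqref{lagest} follows from \eqref{est}.
\end{proof}

In mass coordinates we now take $\tau$ as the time variable and denote it again by $t$. We write $\bar U=(\bar v,\bar u)=\cU(y/t)$ and $\bar c=c(\bar v)$, so that $\phi=U-\bar U$. With $c_\pm=c(1/\rho_\pm)$ and $c_m=c(1/\rho_m)$,
\[
\bar c=\min\big\{c_\pm,\max\{c_m,|y|/t\}\big\}\qquad\text{for }\pm y\ge0 .
\]
The 1-fan is $-c_-t<y<-c_mt$, where $\bar u_y=\bar c\bar v_y$. The 2-fan is $c_mt<y<c_+t$, where $\bar u_y=-\bar c\bar v_y$. In both fans $C^{-1}\le t\bar u_y\le C$.

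We abbreviate time derivatives by $U_k=(v_k,u_k)=\partial_t^kU$. Note that $u_{k,y}=v_{k+1}$.

\begin{Lemma}\label{L42}
For every $k\ge1$, $\|U_k(t)\|_{H^1}+\|v_y(t)\|+\|\phi(t)\|_\infty\to0$ as $t\to\infty$. For large $T$,
\begin{equation}\label{rough}
\int_T^{5T}\|U_k\|_{H^1}^2\,dt\le C(k).
\end{equation}
\end{Lemma}

\begin{proof}
Let $\delta(t)^2=\int_{t-1}^{t+1}\|U_y\|^2$. By \eqref{lagest} and $\|\bar U_y\|^2\le C/t$, we have $\delta(t)\to0$ and $\int_T^{5T}\delta^2\le C$. Since $\|\phi\|_\infty^2\le\|\phi\|\|\phi_y\|$, it is enough to prove $\|U_k(t)\|_{H^1}+\|v_y(t)\|\le C(k)\delta(t)$.

Energy solutions of the linear equation $w_t=(\nu(v)w_y+G)_y$ satisfy
\begin{align}
\|w\|_{L^\infty L^2}+\|w_y\|_{L^2L^2}&\le C\|(w,G)\|_{L^2L^2},\label{lin1}\\
\|w_y\|_{L^\infty L^2}+\|(w_t,w_{yy})\|_{L^2L^2}&\le C\|(w_y,G_y)\|_{L^2L^2}.\label{lin2}
\end{align}
Here the norms on the right are taken over a bounded time interval, and those on the left over a smaller concentric one. These estimates follow by testing with $w$ and $w_{yy}$ times a cutoff in time, and using $\|v_yw_y\|^2\le C\|w_y\|\|w_{yy}\|$. The regularity in \eqref{lin2} follows by smoothing the coefficient and by uniqueness of energy solutions.

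We apply them on shrinking intervals centered at $t$, taking time derivatives by difference quotients. Every norm mentioned below is bounded by a constant times $\delta(t)$.

First use \eqref{lin2} with $w=u$ and $G=-P(v)$. It gives $v_1\in L^\infty L^2\cap L^2H^1$ and $u_1\in L^2L^2$, and hence $v_y\in L^\infty L^2$. Next use \eqref{lin1} with $w=u_1$ and $G=\nu'v_1^2+c^2v_1$, which gives $u_1\in L^\infty L^2\cap L^2H^1$. The identity $(\nu v_1)_y=u_1+P(v)_y$ now shows $v_1\in L^\infty H^1$. So \eqref{lin2} applies to $u_1$, and we reach the case $k=1$ of
\[
U_1,\dots,U_k\in L^\infty H^1,\qquad v_{k+1}\in L^2H^1,\qquad u_{k+1}\in L^2L^2 .
\]
Assume this for some $k\ge1$. Then $u_{k+1}$ solves the linear equation with $G=\partial_t^{k+1}(\nu v_1-P)-\nu v_{k+2}$. This is a polynomial in $v_1,\dots,v_{k+1}$ without constant term. Its coefficients are smooth in $v$, and it is at most linear in $v_{k+1}$. Thus $G\in L^2H^1$, and \eqref{lin1}--\eqref{lin2} give the assertion for $k+1$.
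\end{proof}

After increasing $T_0$, this proves the regularity stated in Theorem \ref{T2}.

\section{Asymptotic behavior of weak solutions}

For large $T$ define
\begin{gather*}
A=A(T)=T^{-1/2}+\sup_{t\ge T}\|\phi(t)\|_\infty,\qquad
\epsilon=\epsilon(T)=\int_T^\infty\|\phi_y\|^2dt,\\
X=\epsilon A^2+T^{-1},\qquad Z=A^2X .
\end{gather*}
All four quantities decrease to zero. Also $T^{-1}\le X\le CA^2$ and $T^{-2}\le X/T\le Z$.

In this section $\iint$ and $\sup$ are taken over $\R\times[aT,a'T]$. Each estimate is asserted for all $1<a<a'<5$, with a constant depending on $a$ and $a'$. Thus an estimate already proved may be used on a larger interval in the next step. Put
\[
q=|v_1|+|u_1|+|v_2| .
\]

\begin{Lemma}\label{L51}
For large $T$,
\begin{gather*}
\iint\big(|U_2|^2+v_{1,y}^2\big)\le CX,\\
\sup|U_1|^4+\iint\big(|U_3|^2+v_{2,y}^2+q^4+q^2v_y^2+q^2v_{1,y}^2\big)\le CZ .
\end{gather*}
\end{Lemma}

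\begin{proof}
\emph{Step 1. Identities.}
Let $\omega(t)=\chi(t/T)^2$ with $\chi\in C_0^\infty(1,5)$. Then $|\omega'|\le CT^{-1}\omega^{1/2}$ and $|\omega''|\le CT^{-2}$. Integrals containing $\omega$ or its derivatives extend over its whole support. By \eqref{lag},
\[
u_{k+1}+(\partial_t^k\sigma)_y=0,\qquad\partial_t^k\sigma=-c^2v_k-\nu v_{k+1}+R_k .
\]
Since all $v_k$ are bounded,
\[
|R_1|\le Cv_1^2,\qquad|R_2|\le C(v_1^2+|v_1v_2|),\qquad|R_3|\le C(v_1^2+v_2^2+|v_3|).
\]
Testing with $\omega u_k$, and with $\omega u_{k-1}$ when $k\ge2$, gives
\begin{align}
\iint\omega\nu v_{k+1}^2&=\tfrac12\iint\omega'u_k^2-\iint\omega c^2v_kv_{k+1}+\iint\omega R_kv_{k+1},\label{I}\\
\iint\omega u_k^2&=\tfrac12\iint\omega''u_{k-1}^2+\iint\big(\omega c^2-\tfrac12(\omega\nu)_t\big)v_k^2-\iint\omega R_kv_k .\label{II}
\end{align}
Let $(h,\bar h)$ be one of $(v,\bar v)$, $(u,\bar u)$, $(v_1,0)$. Integration by parts in time gives
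\[
\iint\omega h_t^4=\iint\omega h_t^3\bar h_t-\iint(h-\bar h)(\omega'h_t^3+3\omega h_t^2h_{tt}).
\]
By Young's inequality, \eqref{rough} and $\iint\bar h_t^4\le CT^{-2}$,
\begin{equation}\label{III}
\iint\omega h_t^4\le C\sup_{t\ge T}\|h-\bar h\|_\infty^2\iint\omega h_{tt}^2+CT^{-2}.
\end{equation}

\emph{Step 2. Second derivatives.}
Let $S_2=\iint\omega|U_2|^2$ and $S_4=\iint\omega|U_1|^4$. By \eqref{III}, $S_4\le CA^2S_2+CT^{-2}$. Take $k=1$ in \eqref{I}, integrate the middle term by parts, and use $|v_1|\le|\phi_y|+C/T$. This gives
\[
\iint\omega v_2^2\le CT^{-1}+C\iint\omega|v_1|^3\le CT^{-1}+C\epsilon^{1/2}S_4^{1/2}.
\]
Combining this with \eqref{II} for $k=2$, we find
\[
S_2\le CT^{-1}+C\epsilon^{1/2}AS_2^{1/2}+CA^2S_2 .
\]
Since $A\to0$, it follows that $S_2\le CX$ and $S_4\le CZ$.

\emph{Step 3. Third derivatives.}
We have $c^2=\bar c^2+O(A)$ and $|(\omega\bar c^2)_t|\le C/T$. Hence
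\[
\Big|\iint\omega c^2v_2v_3\Big|\le CX/T+CA\iint\omega|v_2v_3| .
\]
Also $R_2^2\le C(v_1^4+v_2^4)$. So \eqref{I} with $k=2$ gives $\iint\omega v_3^2\le CZ+C\iint\omega v_2^4$. Since $\|v_1\|_\infty\to0$, the last term is absorbed by \eqref{III} with $h=v_1$. Thus $\iint(v_3^2+q^4)\le CZ$. Then \eqref{II} with $k=3$ gives $\iint u_3^2\le CZ$.

\emph{Step 4. Space derivatives.}
The function $z=\nu(v)v_y$ solves $z_t+z/\theta(v)=u_1$. In particular $|z_t|\le C(|z|+q)$. Differentiating in time,
\[
(\partial_t+\theta^{-1})z_t=u_2+O(q|z|),\qquad(\partial_t+\theta^{-1})z_{tt}=u_3+O(q|z|+q^2).
\]
Solve these three damped equations from a time $a_0T$ with $1<a_0<a$. By Lemma \ref{L42} the initial values are bounded in $L^2$, so they contribute $O(e^{-T/C})$ in $L^2$ for $t\ge aT$. The Duhamel terms are bounded by convolutions in time with $e^{-t/C}$. Young's inequality, in $L^4$ for the first equation and in $L^2$ for the others, gives in turn
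\[
\iint q^2z^2\le CZ,\qquad\iint z_t^2\le CX,\qquad\iint z_{tt}^2\le CZ .
\]
The remaining integral bounds follow from $\nu v_{1,y}=z_t+O(q|z|)$ and $\nu v_{2,y}=z_{tt}+O(q|z|+q^2)$.

Finally, for $h=v_1$ or $h=u_1$, these bounds and \eqref{rough} give
\[
\omega h^2\le\iint|(\omega h^2)_{ty}|\le C(Z^{1/2}+X+T^{-1})\le CZ^{1/2}.\qedhere
\]
\end{proof}

For large $t$, the flux $\sigma$ stays in a compact subset of $(0,\infty)$. We can therefore define
\[
V=P^{-1}(\sigma),\qquad d=\tfrac12\nu(V),\qquad w=u+dV_y,
\]
and $\hat U=(V,w)$, $\hat\phi=\hat U-\bar U$.

\begin{Lemma}\label{L52}
For large $t$,
\begin{equation}\label{hat}
V_t-w_y=(dV_y)_y+f,\qquad w_t+P(V)_y=(dw_y+g)_y .
\end{equation}
The functions $\hat\phi,\hat U_y,g$ are bounded in $L^2\cap L^\infty$, and $f$ is bounded in $L^1\cap L^\infty$. Moreover,
\begin{gather}
\sup|\hat U-U|^4+\iint\big(|\hat U_y|^4+f^2+g_y^2\big)\le CZ,\label{h1}\\
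\iint\big(|\hat U_y-U_y|^2+|\hat U_{yy}|^2+g^2\big)\le CX,\qquad\iint|f|\le C(\epsilon^{1/2}+A).\label{h2}
\end{gather}
\end{Lemma}

\begin{proof}
From $u_1=-P(V)_y$ we get $V_y=u_1/c(V)^2$ and $2dV_y=\theta(V)u_1$. Since $(dV_y)_t=(dV_t)_y$, the system \eqref{hat} holds with
\[
f=(V-v)_t-(\theta(V)u_1)_y,\qquad g=d\,\big((dV_y)_y+f\big).
\]
Now $V=v+\theta(v)v_1+v_1^2\mathcal R(v,v_1)$ with $\mathcal R$ smooth. Hence $f$ is a smooth function of $(v,v_1,u_1,v_2)$, and
\begin{equation}\label{null}
f=\theta'(V)\big(u_y^2-c(V)^2V_y^2\big)+O(|v_1v_2|+|v_1|^3).
\end{equation}
In particular $f$ vanishes to second order at $(v_1,u_1,v_2)=0$. So does $(dV_y)_y-\frac12\theta(V)v_2$. This gives the pointwise bounds
\begin{gather*}
|\hat U-U|\le C|U_1|,\qquad|\hat U_y|\le Cq,\qquad|f|\le Cq^2,\qquad|g|\le C(|v_2|+q^2),\\
|g_y|\le C|v_{2,y}|+Cq(q+|v_y|+|v_{1,y}|),\\
|\hat U_y-U_y|+|\hat U_{yy}|\le C(|v_2|+|v_{1,y}|+|v_{2,y}|+q|v_y|+q^2).
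\end{gather*}
Lemmas \ref{L42} and \ref{L51} now give every assertion except the bound on $\iint|f|$. For that bound, subtract $\theta'(V)(\bar u_y^2-\bar c^2\bar v_y^2)=0$ from \eqref{null}. Then use $\iint|\hat\phi_y|^2\le C(\epsilon+X)$, $\iint|\bar U_y|^2\le C$, $|V-\bar v|\le CA$ and $\iint(|v_1v_2|+|v_1|^3)\le CX^{1/2}$.
\end{proof}

Let $r_\pm=w\pm\kappa V^{-\vartheta}$ be the Riemann invariants of $\hat U$, and $\bar r_\pm$ those of $\bar U$. The following one-sided estimate is the source of both decay rates.

\begin{Lemma}\label{L53}
For large $T$ and $t=3T$,
\[
\big\|(\partial_yr_\pm-C/T)_+\big\|^2\le CZ .
\]
Consequently, at $t=3T$ and for every $L>0$,
\begin{equation}\label{interp}
\|r_\pm-\bar r_\pm\|_\infty\le\frac1L\sup_y\Big|\int_y^{y+L}(r_\pm-\bar r_\pm)\Big|+\frac{CL}T+C(ZL)^{1/2}.
\end{equation}
\end{Lemma}

\begin{proof}
By the reflection $(y,u)\mapsto(-y,-u)$ it suffices to treat $r=r_+$. In this proof $c=c(V)$. Since $r_y=w_y-cV_y$, the system \eqref{hat} gives
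\[
r_t+cr_y=d\,r_{yy}+F,\qquad V_t-cV_y=r_y+(dV_y)_y+f,
\]
where $|F|\le C(|\hat U_y|^2+|f|+|g_y|)$. For $2T<t\le3T$ set
\[
n=c(V)^{1/2},\qquad R=nr_y,\qquad j(t)=\frac K{t-2T},\qquad\xi=(R-j)_+,\qquad H=\frac{\xi^2}n .
\]
Regard $H$ as a function of $(r_y,n,j)$. Its partial derivatives are $2\xi$, $n^{-2}\xi(R+j)$ and $-2\xi/n$. Using $c_y=2nn_y$, we compute
\[
H_t+(cH)_y=2\xi(d\,r_{yy}+F)_y+n^{-2}\xi(R+j)(n_t-cn_y)-2j'\xi/n .
\]
With $n'=dn/dV<0$, the right side equals
\[
\frac\xi n\Big\{\frac{2j^2}K-\frac{|n'|}{n^2}R(R+j)\Big\}
+2\xi(d\,r_{yy}+F)_y+\frac{n'}{n^2}\xi(\xi+2j)\big((dV_y)_y+f\big).
\]
We use this identity only after integration in $y$. That is legitimate, since $r_y\in L^\infty\cap L^2_tH^1\cap H^1_tH^{-1}$ and $n$ is Lipschitz.

Fix $K\ge\sup n^2/|n'|$. Then the first term is nonpositive, because $R>j$ wherever $\xi>0$. On that set we also have $\xi+2j\le C|\hat U_y|$ and $r_{yy}=\xi_y/n+O(|\hat U_y|^2)$. Integrating the other two terms by parts, we obtain
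\[
\frac d{dt}\int H+C^{-1}\|\xi_y\|^2\le C\int\big(|\hat U_y|^4+f^2+g_y^2\big).
\]
As $R$ is bounded, $H=0$ for $t$ close to $2T$. The first assertion now follows from \eqref{h1}.

Let $h=r-\bar r$. Since $|\bar r_y|\le C/T$, the first assertion gives
\[
h(y_2)-h(y_1)\le CL/T+C(ZL)^{1/2}\qquad\text{for }0<y_2-y_1<L .
\]
Averaging over $y_1$, or over $y_2$, proves \eqref{interp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $\|\hat\phi\|\le C$, the first term on the right of \eqref{interp} is at most $CL^{-1/2}$. Take $L=\min\{T^{2/3},Z^{-1/2}\}$. Together with \eqref{h1}, this gives
\[
\|\phi(3T)\|_\infty\le CT^{-1/3}+CZ^{1/4}.
\]
The right side decreases in $T$, so $A(3T)$ obeys the same bound. Since $\epsilon(T)\to0$, for large $T$ we have
\begin{equation}\label{absorb}
CZ^{1/4}\le C\epsilon^{1/4}A+CA^{1/2}T^{-1/4}\le\tfrac13A+CT^{-1/2}.
\end{equation}
Hence $A(3T)\le\frac13A(T)+CT^{-1/3}$. As $\frac13<3^{-1/3}$, iteration gives $A(T)\le CT^{-1/3}$. The theorem follows from \eqref{equiv}.
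\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We work in the original variables $(x,t)$. Suppose that $\dist(t)\le Ct^{-\beta}$ for large $t$, where we may assume $\frac13<\beta<\frac12$. Evaluate $\lambda_1,\lambda_2$ at $(\rho_+,u_+)$, and let $z=m-\rho_+u_+-\lambda_1(\rho-\rho_+)$. Then
\[
z_t+\lambda_2z_x=\big\{\rho^\alpha u_x-\rho(u-u_+)^2-(\gamma-1)\Pi(\rho|\rho_+)\big\}_x .
\]
Take $0\le\chi\in C_0^\infty(1,2)$ with $\chi\not\equiv0$, and $L=T^{2/3}$. Test the equation on $[0,T]$ with $\chi((x-\lambda_2t)/L)$. For large $T$, the wave equals $(\rho_+,u_+)$ on the support of this function.

The initial term is at least $C^{-1}L^{1/2}/\ln L$, and the final term is $O(LT^{-\beta})$. The quadratic terms contribute $O(L^{-1}+T^{1-2\beta})$. By \eqref{est}, the viscous term contributes $O((T/L)^{1/2})$. Therefore
\[
T^{1/3}/\ln T\le C\big(T^{2/3-\beta}+T^{1-2\beta}+T^{1/6}\big),
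\]
which is false for large $T$.
\end{proof}

\section{The exact rate for localized perturbations}

Assume \eqref{loc}. Fix a large time $T_1$ from which Lemma \ref{L52} applies, and write $\hat\phi=(\varphi,\psi)$.

We first check that $\hat\phi(\cdot,T_1)$ has bounded primitives. By \eqref{est}, the fluxes in \eqref{ns} and \eqref{euler} are bounded in $L^1((x,x+1)\times(0,T_1))$, uniformly in $x$. Testing with smoothed indicator functions of intervals shows that \eqref{loc} persists up to this time. The bound passes to $\phi$, because
\begin{gather*}
(v-1/\rho_\pm)\,dy=-\rho_\pm^{-1}(\rho-\rho_\pm)\,dx,\\
(u-u_\pm)\,dy=\big[(m-\rho_\pm u_\pm)-u_\pm(\rho-\rho_\pm)\big]dx .
\end{gather*}
Finally, $w-u=dV_y$ is the derivative of a bounded function, and $V-v=\theta(v)u_y+O(v_1^2)$ differs from $(\theta(v)(u-\bar u))_y$ by an integrable function.

Set $Q=P(V)-P(\bar v)-P'(\bar v)\varphi\ge0$ and $a(t)=\|\hat\phi\|_\infty$. We collect the error terms in
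\begin{gather*}
\cE_0=a^3+\frac at+a\|\hat U_y\|_\infty+\|g\|_\infty+\|f\|_{L^1}
+\big(\|\hat\phi_y\|+t^{-1}\big)\big(\|\hat U_y\|+\|g\|+t^{-1/2}\big),\\
\cE=\cE_0+\int\bar u_yQ\,dy,\qquad I(t)=1+\int_{T_1}^t\cE .
\end{gather*}
We also introduce the operator $\cL=\partial_t+\bar c\,\partial_y-d\,\partial_y^2$, the relative entropy and its primitive:
\[
\eta=\tfrac12\psi^2+\int_V^{\bar v}(P(s)-P(\bar v))\,ds,\qquad M=\int_{-\infty}^y\eta .
\]

\begin{Lemma}\label{L61}
We have $0\le M\le C$ and
\begin{equation}\label{LM}
\cL M=\tfrac12\bar c\,(\psi+\bar c\varphi)^2+O(\cE).
\end{equation}
Moreover $I(t)=O(\ln t)$. If $A(T)=o(T^{-1/3})$, then $I(t)=o(\ln t)$.
\end{Lemma}

\begin{proof}
The bound on $M$ follows from $\|\hat\phi\|\le C$. Let $\eta'=(P(\bar v)-P(V),\psi)$ and $J_0=d\hat U_y+(0,g)$. By \eqref{hat},
\begin{equation}\label{rel}
\eta_t+\big((P(V)-P(\bar v))\psi-\eta'\cdot J_0\big)_y+\bar u_yQ=-\eta'_y\cdot J_0+(P(\bar v)-P(V))f .
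\end{equation}
Since $|\eta'_y|\le C(|\hat\phi_y|+|\hat\phi|/t)$, the right side is $O(\cE_0)$ in $L^1$. Also $|\eta'\cdot J_0|+|\eta_y|\le C\cE_0$. Integrating over $(-\infty,y)$ gives
\[
\cL M=\bar c\eta-(P(V)-P(\bar v))\psi+O(\cE),
\]
and Taylor's formula yields \eqref{LM}.

Integrating \eqref{rel} over $\R\times(T_1,t)$ gives $I(t)\le C+C\int_{T_1}^t\cE_0$. On $[2T,4T]$ we have $a\le CA$. By \eqref{h1}, \eqref{h2} and the inequality $\|h\|_\infty^2\le\|h\|\|h_y\|$,
\[
\int_{2T}^{4T}\|\hat U_y\|_\infty\le CT^{1/2}X^{1/4},\qquad\int_{2T}^{4T}\|g\|_\infty\le CT^{1/2}(XZ)^{1/4}.
\]
The terms $a/t$ and $\|f\|_{L^1}$, and the last product in $\cE_0$, have integrals $o(1)$ over $[2T,4T]$. Hence
\[
\int_{2T}^{4T}\cE_0\le C\big(TA^3+(TA^3)^{1/2}\big)+o(1).
\]
We know that $TA^3\le C$. Summing over dyadic intervals completes the proof.
\end{proof}

Let $\iota=1$ if the 2-wave is present, and $\iota=0$ otherwise. Put
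\[
c_1(y,t)=\bar c(\min\{y,0\},t),\qquad c_2(y,t)=\bar c(\max\{y,0\},t),
\]
and define
\[
\varpi=(c_m/c_1)^{1/2},\qquad\ell=\varpi\,(-c_1,1),\qquad S(y,t)=\tfrac12\int_y^\infty\nu(\bar v)\,\ell_y\cdot\bar U_y .
\]
The derivatives of $\ell$ vanish outside the 1-fan. Inside it,
\begin{equation}\label{ell}
\ell_y=\frac{\varpi}{2c_1t}(c_1,1),\qquad\ell_t=c_1\ell_y,\qquad\ell_y\cdot\bar U_y=\frac{\varpi\bar u_y}{c_1t}>0 .
\end{equation}
By self-similarity there is a constant $S_0\ge0$, positive when the 1-wave is present, such that
\begin{equation}\label{S}
0\le S\le S_0/t,\qquad S=S_0/t\ \text{ for }y\le-c_-t,\qquad S=0\ \text{ for }y\ge0 .
\end{equation}
The source $S$ measures the 2-waves which viscosity generates inside the 1-fan.

\begin{Lemma}\label{L62}
There is a function $W$, bounded together with $W_t,W_y,W_{yy}$ on each strip $T_1\le t\le T$, such that
\begin{gather}
W_y=\varpi(\psi-\bar c\varphi)+O(\iota t^{-1/2}),\label{Wy}\\
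\cL W=S+O\big(|\hat\phi|^2+\cE+\iota/t\big).\label{LW}
\end{gather}
\end{Lemma}

\begin{proof}
Let $\cA\hat\phi=(-\psi,-\bar c^2\varphi)$ and $J=d\hat U_y+(0,g-Q)$. Then \eqref{hat} reads
\[
\hat\phi_t=(J-\cA\hat\phi)_y+(f,0).
\]
By \eqref{ell}, $\ell_t\cdot\hat\phi+\ell_y\cdot\cA\hat\phi=0$. So there are functions $\Phi,\Psi$ with
\begin{align*}
\Phi_y&=\varphi,&\Phi_t&=dV_y+\psi-\int_y^\infty f,\\
\Psi_y&=\ell\cdot\hat\phi,&\Psi_t&=\ell\cdot(J-\cA\hat\phi)+\int_y^\infty(\ell_y\cdot J+\varpi c_1f).
\end{align*}
They are bounded at $t=T_1$, hence on each strip. The functions $\varphi$ and $dV_y+\psi$ are bounded in $L^2$, and $\int_{T_1}^t\|f\|_{L^1}\le C\ln t$. The argument for \eqref{holder} therefore gives $|\Phi|\le C(t+|y|)^{1/2}$.

Let
\[
h(y,t)=\int_0^1\big(c_2(y+s\sqrt t,t)-c_m\big)ds .
\]
Its derivatives vanish for $|y|\ge Ct$. Since $(\partial_t+\bar c\partial_y)c_2=0$ and $|\bar c_y|\le1/t$,
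\[
h=c_2-c_m+O(\iota t^{-1/2}),\qquad h_y=O(\iota/t),\qquad|h_t+\bar ch_y|+|h_{yy}|\le C\iota t^{-3/2}.
\]
Define $W=\Psi-h\Phi$ and $l=\ell-(h,0)$. Then
\[
l=\varpi(-\bar c,1)+O(\iota t^{-1/2}),\qquad W_y=l\cdot\hat\phi-h_y\Phi,
\]
which gives \eqref{Wy}. A direct computation gives
\begin{align*}
\cL W={}&l\cdot(\bar c-\cA)\hat\phi+d\,l\cdot\bar U_y-(\cL h)\Phi+\varpi(g-Q)\\
&+\int_y^\infty\ell_y\cdot J+O\big(\|f\|_{L^1}+a/t\big).
\end{align*}
The vector $(-\bar c,1)$ is orthogonal to $(\bar c-\cA)\hat\phi$. It is also orthogonal to $\bar U_y$ outside the 2-fan. So the first three terms are $O(|\hat\phi|^2+\iota/t)$. The fourth is $O(|\hat\phi|^2+\cE)$. Finally, $|\ell_y|\le C\bar u_y$ implies
\[
\Big|\int_y^\infty\ell_y\cdot J-S\Big|\le C\Big(t^{-1/2}\|\hat\phi_y\|+\frac at+\|g\|_\infty+\int\bar u_yQ\Big)\le C\cE .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
\emph{Step 1. A logarithmic bound for $W$.}
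Let $W^\pm=W\pm KM$, with $K$ a large constant. We have
\[
|\hat\phi|^2\le C(\psi+\bar c\varphi)^2+C(\psi-\bar c\varphi)^2 .
\]
For large $K$, the first square in \eqref{LW} is dominated by the one in \eqref{LM}. By \eqref{Wy} and $M_y=O(a^2)$, the second square is at most $C(W_y^\pm)^2+C(\cE+\iota/t)$. Hence, for some constant $C_1$,
\begin{equation}\label{sub}
\pm(\cL^\pm W^\pm-S)\ge-C(I'+\iota/t),\qquad\cL^\pm:=\cL\pm C_1W_y^\pm\partial_y .
\end{equation}
Regard $\cL^\pm$ as linear operators. On each strip they have bounded coefficients, and $d$ is Lipschitz in $y$ and bounded below. So the weak maximum principle holds for bounded functions, as one sees by testing with $e^{-|y|}$ times the positive part. From \eqref{S}, \eqref{sub} and Lemma \ref{L61} we obtain
\begin{equation}\label{Wb}
-C\big(I(t)+\iota\ln t\big)\le W\le C\ln t .
\end{equation}

\emph{Step 2. The upper bound.}
By \eqref{Wy},
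\[
r_+-\bar r_+=\varpi^{-1}W_y+O(t^{-1/2}+\varphi^2).
\]
The factor $\varpi^{-1}$ is bounded and monotone in $y$. Integrating by parts and using \eqref{Wb}, we get
\begin{equation}\label{mean}
\Big|\int_y^{y+L}(r_+-\bar r_+)\Big|\le C\ln t+CLt^{-1/2}.
\end{equation}
By reflection the same bound holds for $r_--\bar r_-$.

Take $L=\min\{(T\ln T)^{1/2},Z^{-1/2}\}$ in \eqref{interp}. If $L=(T\ln T)^{1/2}$, estimate the first term there by \eqref{mean}. Otherwise estimate it by $CL^{-1/2}$. In both cases
\[
\|\phi(3T)\|_\infty\le C(\ln T/T)^{1/2}+CZ^{1/4}.
\]
By \eqref{absorb}, $A(3T)\le\frac13A(T)+C(\ln T/T)^{1/2}$. As $\frac13<3^{-1/2}$, iteration gives $A(T)\le C(\ln T/T)^{1/2}$. Now \eqref{upper} follows from \eqref{equiv}.

\emph{Step 3. The lower bound.}
After a reflection, we may assume that only the 1-wave is present. Then $\iota=0$ and $S_0>0$. Also $\bar c\ge c_m$, with equality for $y\ge0$. By Step 2, \eqref{h1} and Lemma \ref{L61},
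\[
|W_y^\pm|\le Ca\le C(\ln t/t)^{1/2},\qquad I(t)=o(\ln t).
\]
Fix a large $T$ and let $\Lambda=\ln T$. For $T_1\le t\le T$, the coefficient of $\partial_y$ in $\cL^\pm$ is $\bar c+O(\sqrt{\Lambda/t})$. Define
\begin{align*}
\Gamma_1(t)&=c_mt+K_1\sqrt{\Lambda t},&B_1&=\exp\frac{\Gamma_1(t)-y}{\sqrt T},\\
\Gamma_2(t)&=c_mt-K_1\sqrt{\Lambda t}-2c_-\sqrt T,&B_2&=\exp\frac{y-\Gamma_2(t)}{\sqrt T}.
\end{align*}
For a large $K_1$ independent of $T$, we have $\cL^-B_1\ge0$ in $y>0$, and $\cL^+B_2\ge0$ everywhere. We claim that, for $T_1\le t\le T$,
\begin{align*}
W^-&\le CI(t)+C\Lambda B_1&&\text{in }y\ge0,\\
W^+&\ge S_0\ln\frac{\min\{t,\sqrt T\}}{T_1}-CI(t)-S_0\Lambda B_2&&\text{in }y\le\Gamma_2(t).
\end{align*}
By \eqref{Wb}, both inequalities hold on the parabolic boundaries. In the first region $S=0$. In the second region $S\ge0$. For $t\le\sqrt T$ we even have $S=S_0/t$ there, because then $\Gamma_2(t)\le-c_-t$. The claim follows from \eqref{sub} and the maximum principle.

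Evaluate the two inequalities at time $T$, at the points
\[
y_1=\Gamma_1(T)+\sqrt{\Lambda T},\qquad y_2=\Gamma_2(T)-\sqrt{\Lambda T},
\]
where $B_i(y_i,T)=e^{-\sqrt\Lambda}$. Since $|W^\pm-W|\le C$ and $I(T)=o(\Lambda)$,
\[
W(y_2,T)-W(y_1,T)\ge\tfrac12S_0\Lambda-o(\Lambda).
\]
On the other hand, $y_1-y_2\le C\sqrt{\Lambda T}$ and $|W_y|\le Ca$. Hence $a(T)\ge C^{-1}(\ln T/T)^{1/2}$ for all large $T$.

Finally, Step 2 and $\epsilon\to0$ give $Z^{1/4}=o((\ln T/T)^{1/2})$. By \eqref{h1}, the lower bound therefore holds for $\|\phi(T)\|_\infty$ as well, and \eqref{equiv} yields \eqref{lower}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BD} D. Bresch, B. Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, Comm. Math. Phys. 238 (2003), 211--223.

\bibitem{BDZ} D. Bresch, B. Desjardins, E. Zatorska, Two-velocity hydrodynamics in fluid mechanics: Part II, J. Math. Pures Appl. 104 (2015), 801--836.

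\bibitem{CP} G.-Q. Chen, M. Perepelitsa, Vanishing viscosity limit of the Navier--Stokes equations to the Euler equations for compressible fluid flow, Comm. Pure Appl. Math. 63 (2010), 1469--1504.

\bibitem{HHLX} M. He, F. Huang, L. Liu, L. Xu, Time-decay rates toward rarefaction waves for the one-dimensional isentropic compressible Navier--Stokes equations, arXiv:2611.01956.

\bibitem{HHLX2} M. He, F. Huang, L. Liu, L. Xu, Asymptotic stability and $L^p$ time-decay rates of rarefaction waves for systems of viscous conservation laws, arXiv:2611.03732.

\bibitem{H} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, J. Differential Equations 120 (1995), 215--254.

\bibitem{JWX} Q. Jiu, Y. Wang, Z. Xin, Stability of rarefaction waves to the 1D compressible Navier--Stokes equations with density-dependent viscosity, Comm. Partial Differential Equations 36 (2011), 602--634; arXiv:1004.0036.

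\bibitem{JWX2} Q. Jiu, Y. Wang, Z. Xin, Vacuum behaviors around rarefaction waves to 1D compressible Navier--Stokes equations with density-dependent viscosity, SIAM J. Math. Anal. 45 (2013), 3194--3228; arXiv:1109.0871.

\bibitem{JX} Q. Jiu, Z. Xin, The Cauchy problem for 1D compressible flows with density-dependent viscosity coefficients, Kinet. Relat. Models 1 (2008), 313--330.

\bibitem{K} Ya. I. Kanel', On a model system of equations of one-dimensional gas motion, Differential Equations 4 (1968), 374--380.

\bibitem{L} P. D. Lax, Development of singularities of solutions of nonlinear hyperbolic partial differential equations, J. Math. Phys. 5 (1964), 611--613.

\bibitem{LLX} H.-L. Li, J. Li, Z. Xin, Vanishing of vacuum states and blow-up phenomena of the compressible Navier--Stokes equations, Comm. Math. Phys. 281 (2008), 401--444.

\bibitem{LPT} P.-L. Lions, B. Perthame, E. Tadmor, Kinetic formulation of the isentropic gas dynamics and $p$-systems, Comm. Math. Phys. 163 (1994), 415--431.

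\bibitem{LX} T.-P. Liu, Z. Xin, Nonlinear stability of rarefaction waves for compressible Navier--Stokes equations, Comm. Math. Phys. 118 (1988), 451--465.

\bibitem{LY} T.-P. Liu, S.-H. Yu, Viscous rarefaction waves, Bull. Inst. Math. Acad. Sin. (N.S.) 5 (2010), 123--179.

\bibitem{MN1} A. Matsumura, K. Nishihara, Asymptotics toward the rarefaction waves of the solutions of a one-dimensional model system for compressible viscous gas, Japan J. Appl. Math. 3 (1986), 1--13.

\bibitem{MN2} A. Matsumura, K. Nishihara, Global stability of the rarefaction wave of a one-dimensional model system for compressible viscous gas, Comm. Math. Phys. 144 (1992), 325--335.

\bibitem{MV} A. Mellet, A. Vasseur, Existence and uniqueness of global strong solutions for one-dimensional compressible Navier--Stokes equations, SIAM J. Math. Anal. 39 (2008), 1344--1365.

\bibitem{O} O. A. Oleinik, Discontinuous solutions of non-linear differential equations, Uspekhi Mat. Nauk 12 (1957), no. 3, 3--73.

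\bibitem{SZ} A. Szepessy, K. Zumbrun, Stability of rarefaction waves in viscous media, Arch. Rational Mech. Anal. 133 (1996), 249--298.

\bibitem{ZZ} L. Zhang, H. Zhao, Stability of viscous shock waves of the compressible Navier--Stokes system with large initial perturbations, arXiv:2611.29329.

\end{thebibliography}
\end{document}
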